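\documentclass[11pt, oneside]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\CP}{\mathbb{CP}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\rk}{rk}

\begin{document}

\title{Four-manifolds in which knots have bounded genus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine which closed oriented 4-manifolds with finite, abelian, or more generally virtually polycyclic fundamental group have the property that all knots in $S^3$ bound locally flat surfaces of uniformly bounded genus in the punctured manifold. They are exactly those with a primitive spherical homology class. Our lower bound applies to many other fundamental groups, and shows that the genus of knots is unbounded in $T^4$, in aspherical surface bundles over surfaces, and in certain indefinite 4-manifolds with finite fundamental group.
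\end{abstract}

\maketitle

\section{Introduction}

A knot that is far from slice in $B^4$ may bound a very simple surface in another 4-manifold. For a closed, connected, oriented 4-manifold $X$, write $X^\circ = X \smallsetminus \operatorname{int} B^4$, and let $g_X(K)$ be the least genus of a locally flat oriented surface in $X^\circ$ with boundary $K \subset S^3$. The homology class of the surface is unrestricted. Norman and Suzuki showed that every knot bounds a smooth disk in $(S^2\times S^2)^\circ$~\cite{Norman, Suzuki}, while the signature shows that $g_{S^4}$, the classical 4-genus $g_4$, takes arbitrarily large values. It is natural to ask what separates these two behaviors.

\begin{question}\label{q:main}
For which closed 4-manifolds $X$ is $g_X$ a bounded function on the set of knots?
\end{question}

Kasprowski, Powell, Ray, and Teichner settled the simply connected case: $g_X \leq 1$ unless $X$ is homeomorphic to $S^4$~\cite{KPRT}. Thus a simply connected $X$ has bounded genus exactly when $b_2(X)>0$. The smooth version of the question is subtler. Marengon, Miller, Ray, and Stipsicz proved that the smooth genus is unbounded in $\CP^2$~\cite{MMRS}, and it is not known whether every knot is smoothly slice in the $K3$ surface~\cite{MMP, NakamuraQin}.

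Much less is understood when there is both fundamental group and second homology. One can sometimes rule out disks, either by lifting them to the universal cover~\cite{KlugRuppik} or by gauge theory~\cite{LidmanPiccirillo}. McDonald and Miller lifted surfaces to infinite covers to prove that $g_{T^4}(K)\leq 1$ forces $g_{T^4}(K)=g_4(K)$, and they also showed that $g_4-g_{T^4}$ can be arbitrarily large~\cite{McDonaldMiller}. To our knowledge, however, Question~\ref{q:main} was open even for $T^4$, and no indefinite 4-manifold was known to have unbounded genus in either category.

In this paper we answer Question~\ref{q:main} for a class of fundamental groups that includes all finite groups and all finitely generated abelian groups. A class in $H_2(X;\Z)$ is \emph{spherical} if it is represented by a map $S^2\to X$.

\begin{theorem}\label{thm:main}
Let $X$ be a closed, connected, oriented topological 4-manifold with virtually polycyclic fundamental group. Then $g_X$ is bounded if and only if there are a spherical class $S\in H_2(X;\Z)$ and a class $A \in H_2(X;\Z)$ with $S\cdot A=1$.
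\end{theorem}

\begin{remark}\label{rem:good}
The two directions use different properties of $\pi=\pi_1(X)$. The `if' direction requires $\pi$ to be \emph{good in the sense of Freedman}, so that the disk embedding theorem applies. The `only if' direction requires $\pi$ to be \emph{good in the sense of Serre}, which means that $\pi$ and its profinite completion have the same cohomology with finite coefficients. Theorem~\ref{thm:main} holds for every group with both properties, and virtually polycyclic groups have both~\cite[Section 5.1]{FQ}, \cite[Section I.2.6]{Serre}. We do not decide whether it holds for arbitrary groups.
\end{remark}

The `if' direction follows quickly from~\cite{KPRT}, and our main work is the converse, which we prove in a quantitative form. Let $d(X)\geq 0$ be the greatest common divisor of the numbers $S\cdot A$, where $S$ is spherical and $A$ is arbitrary. The condition in Theorem~\ref{thm:main} says that $d(X)=1$, so it fails exactly when some prime divides $d(X)$. We write $nK$ for the connected sum of $n$ copies of $K$.

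\begin{theorem}\label{thm:lower}
For each prime $p$ and each $\varepsilon>0$, there is an algebraically slice knot $K$ of Seifert genus one with the following property. If $\pi_1(X)$ is good in the sense of Serre and $p$ divides $d(X)$, then
\[ g_X(nK)\geq \frac{n}{(1+\varepsilon)(p-1)}-C \quad\text{for all } n\geq 1,\]
where $C$ depends only on $X$ and $p$.
\end{theorem}

For $p=2$ the growth rate is optimal up to the factor $1+\varepsilon$, since $g_X(nK)\leq n$. This case applies to every aspherical manifold with Serre-good fundamental group.

\begin{corollary}\label{cor:aspherical}
If $X$ is aspherical and $\pi_1(X)$ is good in the sense of Serre, then $g_X$ takes every nonnegative integer value. This holds in particular for all surface bundles with base and fiber of positive genus. For $X=T^4$ and each $n\geq 0$, there is a knot $L$ with $g_{T^4}(L)=g_4(L)=g_3(L)=n$.
\end{corollary}

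Even a finite fundamental group can overturn the simply connected answer.

\begin{corollary}\label{cor:finite}
For every prime $p$, there is a smooth closed 4-manifold $X_p$ with fundamental group $(\Z/p)^4$ and the intersection form of $\#^3 (S^2\times S^2)$ such that $g_{X_p}$ is unbounded.
\end{corollary}

Since smooth surfaces are locally flat, all of these lower bounds also hold smoothly.

\begin{remark}
The classical lower bounds of Viro and Gilmer~\cite{Viro, GilmerConfig} come from branched covers, and so need the class of the surface to be divisible. We arrange this for all classes at once by passing to a finite cover of $X$, as is done for a single class in the Atiyah--Kodaira construction~\cite{Atiyah}. When $p\geq 5$, Levine--Tristram signatures then suffice to prove unboundedness. When $p=2$ or $3$ they give only one constraint, which the unknown self-intersection of the surface can absorb.

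We therefore use Casson--Gordon signatures. The usual way to bound these relies on an infinite cyclic cover of the surface exterior~\cite{CG86, GilmerGenus} or on a ribbon hypothesis~\cite{GilmerLivingston}, and we have neither. In their place we prove Lemma~\ref{lem:extension}, which shows that a character on the boundary of a 4-manifold that extends at all has \emph{some} extension with small twisted homology, however much torsion the 4-manifold has.
\end{remark}

The paper is organized as follows. Section~\ref{sec:upper} constructs surfaces of bounded genus and computes $d(X)$ in examples. Section~\ref{sec:CG} produces knots whose branched covers have no fillings with small second Betti number. In Section~\ref{sec:lower} we turn a surface in $X^\circ$ into such a filling and prove the results above.

Throughout, manifolds are topological and oriented, and surfaces are locally flat. We use freely that such surfaces have normal bundles~\cite[Section 9.3]{FQ}. Betti numbers are rational, and $e(\,\cdot\,)$ denotes the Euler characteristic.

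\section{Surfaces of bounded genus}\label{sec:upper}

\subsection{Surfaces that carry the fundamental group}

Let $\Sigma$ be a compact, connected, oriented surface and let $f\colon(\Sigma,\partial \Sigma)\looparrowright (M,\partial M)$ be a generic immersion into a connected oriented 4-manifold. Its equivariant intersection number $\lambda(f,s)$ with a sphere $s$ is an integer combination of cosets of $f_*\pi_1(\Sigma)$ in $\pi_1(M)$. Its self-intersection number $\mu(f)$ is an integer combination of double cosets, taken up to inversion. We will use the following form of the surface embedding theorem.

\begin{theorem}[{\cite[Section 1]{KPRT}}]\label{thm:KPRT}
Suppose that $\pi_1(M)$ is good in the sense of Freedman, that $\mu(f)=0$, and that some $s\colon S^2\to M$ has $\lambda(f,s)=1$. Then the immersion obtained by adding a trivial handle to $f$ in a small ball is regularly homotopic, relative to the boundary, to a locally flat embedding.
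\end{theorem}

If $f$ is onto on fundamental groups, there is only one coset and only one double coset. In that case $\lambda(f,s)$ is the ordinary intersection number and $\mu(f)$ is the signed count of double points. We can arrange this at a cost in genus that does not depend on the knot.

\begin{proposition}\label{prop:upper}
Suppose that $\pi_1(X)$ is good in the sense of Freedman and is generated by $r$ elements. Let $S\cdot A=1$, where $S$ is spherical and $A$ is represented by a map of a closed connected surface of genus $h$. Then $g_X(K)\leq h+r+1$ for every knot $K$.
\end{proposition}

\begin{proof}
We may assume that the maps representing $S$ and $A$ miss the ball removed from $X$. Add $r$ handles to the surface representing $A$, and map them onto loops that generate $\pi_1(X)$. This does not change the homology class. Now tube the result to a null-homotopy of $K$ in a collar of $\partial X^\circ$, and homotope relative to the boundary to a generic immersion $f$. Its domain has genus $h+r$, its boundary is $K$, and it is onto on fundamental groups.

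After adding local double points of the appropriate sign we have $\mu(f)=0$. If $s$ represents $S$, then $\lambda(f,s)=A\cdot S=1$. Theorem~\ref{thm:KPRT} now gives an embedded surface of genus $h+r+1$.
\end{proof}

\subsection{Examples}

We first note that $d(X)=1$ if and only if a single pair satisfies $S\cdot A=1$. Indeed, suppose $d(X)=1$, and let $\Lambda$ be the unimodular lattice $H_2(X;\Z)/\mathrm{torsion}$. The spherical classes form a sublattice that lies in $k\Lambda$ for no $k>1$. By the elementary divisor theorem this sublattice contains a primitive vector of $\Lambda$, and such a vector pairs to $1$ with some class.

\begin{example}
If $\pi_2(X)=0$, then $d(X)=0$. If $X$ is simply connected, then $d(X)=1$ exactly when $b_2(X)>0$. We also have $d(T^2\times S^2)=1$, and $d(X\#\CP^2)=1$ for every $X$.
\end{example}

\begin{example}\label{ex:Xp}
Choose disjoint smooth circles in $T^4$ that represent the $p$th powers of the four standard generators and miss the six coordinate tori $T_{ij}$. Let $X_p$ be the result of surgery on these circles, so that $\pi_1(X_p)=(\Z/p)^4$. We claim that $p$ divides $d(X_p)$.

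Let $X'$ be the exterior of the circles in $T^4$. The exact sequence of $(T^4,X')$ shows that $H_2(X')$ is generated by the $T_{ij}$ and the four linking spheres of the circles. The boundary map $H_2(X_p,X')\to H_1(X')$ is multiplication by $p$ on $\Z^4$. It is injective, so the same classes generate $H_2(X_p)$. The linking spheres pair trivially with all of these generators, and the tori intersect as they did in $T^4$. Hence $X_p$ has the intersection form of $\#^3(S^2\times S^2)$.

Let $a_1,\dots,a_4\in H^1(X_p;\Z/p)$ be dual to the generators of $\pi_1(X_p)$. The products $a_i\cup a_j$ vanish on spherical classes, and for $i<j$ they evaluate on the $T_{ij}$ as the dual basis. So when a spherical class is written in terms of our generators, the coefficient of each $T_{ij}$ is divisible by $p$. This proves the claim.
\end{example}

\section{Fillings of branched covers}\label{sec:CG}

The goal of this section is Proposition~\ref{prop:filling}, a lower bound on the second Betti number of a 4-manifold in terms of its boundary alone.

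\subsection{Extending characters}

A \emph{character} of a group $G$ is a homomorphism $\chi\colon G\to U(1)$ with finite image. We write
\[ Z^1(G;\chi)=\{f\colon G\to \C \mid f(gh)=f(g)+\chi(g)f(h)\}.\]
If $G$ is the fundamental group of a connected manifold $M$, then $H^1(M;\C_\chi)$ is the quotient of $Z^1(G;\chi)$ by a subspace that has dimension one when $\chi$ is nontrivial and is zero otherwise. Given a presentation of $G$, evaluation on the generators identifies $Z^1(G;\chi)$ with the kernel of the matrix of Fox derivatives evaluated at $\chi$~\cite{Fox}. We begin with a standard estimate.

\begin{lemma}\label{lem:nullity}
If $G$ is finitely presented and $\chi$ has prime order $\ell$, then
\[\dim_\C Z^1(G;\chi)\leq \dim_{\Z/\ell}\Hom(G,\Z/\ell).\]
\end{lemma}

\begin{proof}
The Fox matrix at $\chi$ has entries in $\Z[\zeta]$, where $\zeta=e^{2\pi i/\ell}$. The ring map $\Z[\zeta]\to\Z/\ell$ with $\zeta\mapsto 1$ sends it to the matrix of exponent sums, whose kernel is $\Hom(G,\Z/\ell)$. Rank cannot increase under this reduction.
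\end{proof}

Lemma~\ref{lem:nullity} is useless for a group whose first homology has a great deal of $\ell$-torsion, and this is exactly the situation we cannot exclude. The next lemma is our key tool. Its proof sums a Jacobian over all solutions of a system of equations, in the spirit of the degree argument of Gerstenhaber and Rothaus~\cite{GR}.

\begin{lemma}\label{lem:extension}
Let $G$ be finitely presented, and let $x_1,\dots,x_a\in G$ be elements whose classes span $H_1(G;\Q)$. Let $\chi$ be a character of $G$ whose order is a power of a prime $q$. Then there is a character $\psi$ of $G$ with $\psi(x_i)=\chi(x_i)$ for all $i$ such that the map
\[ Z^1(G;\psi)\to\C^a,\qquad f\mapsto (f(x_1),\dots,f(x_a))\]
is injective.
\end{lemma}

\begin{proof}
Extend the $x_i$ to a generating set $x_1,\dots,x_a,y_1,\dots,y_k$, and let $\Phi$ be the free group on these symbols. We may assume $k\geq1$. The group $Q=H_1(G;\Z)/\langle x_1,\dots,x_a\rangle$ is finite. It equals $\Z^k/\Lambda$, where $\Lambda$ consists of the vectors of $y$-exponent sums of elements of $\ker(\Phi\to G)$. Choose $r_1,\dots,r_k$ in this kernel whose vectors form a basis of $\Lambda$, and set
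\[ \Delta=\det\left(\frac{\partial r_i}{\partial y_j}\right)=\sum_{h\in H_1(\Phi)} n_h\, h\ \in\ \Z[H_1(\Phi)].\]
If $f\in Z^1(G;\psi)$ vanishes on all the $x_i$, then
\begin{equation}\label{eq:fox}
\sum_{j=1}^k \psi\left(\frac{\partial r_i}{\partial y_j}\right)f(y_j)=f(r_i)=0\qquad (1\leq i\leq k).
\end{equation}
When $\psi(\Delta)\neq0$ this forces $f=0$. So it is enough to find a character $\varphi$ of $Q$ with $(\chi\varphi)(\Delta)\neq 0$, and to take $\psi=\chi\varphi$.

Let $H_0\subset H_1(\Phi)$ be the kernel of the map to $Q$. For any character $\theta$ of $G$, orthogonality of the characters of $Q$ gives
\begin{equation}\label{eq:average}
\sum_{\varphi\in\Hom(Q,U(1))}(\theta\varphi)(\Delta)=|Q|\sum_{h\in H_0}n_h\,\theta(h).
\end{equation}
First take $\theta=1$. If $\varphi\neq 1$, then $f(g)=\varphi(g)-1$ is a nonzero element of $Z^1(G;\varphi)$ that vanishes on the $x_i$, so $\varphi(\Delta)=0$ by~\eqref{eq:fox}. If $\varphi=1$, then $\varphi(\Delta)$ is the determinant of a basis of $\Lambda$, which is $\pm|Q|$. Therefore
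\[\sum_{h\in H_0}n_h=\pm1.\]

Now take $\theta=\chi$. The number $\sum_{h\in H_0}n_h\chi(h)$ lies in $\Z[\zeta]$ for a root of unity $\zeta$ of $q$-power order, and the ring map $\Z[\zeta]\to\Z/q$ with $\zeta\mapsto 1$ sends it to $\pm1$. It is therefore nonzero, and so some term on the left of~\eqref{eq:average} is nonzero.
\end{proof}

We also need to know that many characters extend. For a finitely generated abelian group $H$, write $\rk_q H=\dim (H\otimes \Z/q)$. This quantity is subadditive in extensions.

\begin{lemma}\label{lem:half}
Let $W$ be a compact 4-manifold such that $H=H_1(\partial W)$ is finite, and let $I$ be the image of $H$ in $H_1(W)$. Then $\rk_q H\leq 2\rk_q I+b_2(W)$.
\end{lemma}

\begin{proof}
By duality, the kernel $P$ of $H\to I$ is isomorphic to the image of $H^2(W)\to H^2(\partial W)$. The subgroup $\Ext(H_1(W),\Z)$ of $H^2(W)$ has quotient $\Z^{b_2(W)}$. The restriction of our map to this subgroup factors as
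\[\Ext(H_1(W),\Z)\twoheadrightarrow \Ext(I,\Z)\to\Ext(H,\Z),\]
and $\Ext(I,\Z)\cong I$. Hence $\rk_qP\leq \rk_qI+b_2(W)$, and $\rk_qH\leq\rk_qP+\rk_qI$.
\end{proof}

\subsection{Knots with large Casson--Gordon signatures}

We recall the properties of the Casson--Gordon signature that we use. The formula in part (1) holds for topological manifolds by the topological $G$-signature theorem~\cite[Section 14B]{Wall}.

\begin{theorem}[\cite{APS, CG78}]\label{thm:rho}
A closed 3-manifold $Y$ and a character $\chi$ of $H_1(Y)$ determine a number $\rho(Y,\chi)\in\Q$ with the following properties.
\begin{enumerate}
\item If $V$ is a compact 4-manifold and $\psi$ is a character of $H_1(V)$, then $\rho(\partial V,\psi|_{\partial V})=\sigma_\psi(V)-\sigma(V)$, where $\sigma_\psi(V)$ is the signature of the intersection form on $H_2(V;\C_\psi)$.
\item The number $\rho$ vanishes on trivial characters, changes sign with the orientation, and is additive under disjoint union and connected sum.
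\item Let $M_J$ be $0$-surgery on a knot $J$, and let $\chi$ send a meridian to $\omega$. Then $\rho(M_J,\chi)$ is the Levine--Tristram signature $\sigma_J(\omega)$, up to a sign that depends only on conventions.
\end{enumerate}
\end{theorem}

Our knots are a familiar family of satellites, used in a similar way in~\cite{Livingston}. We write $\Sigma_p(K)$ for the $p$-fold cyclic branched cover of $K$.

\begin{definition}\label{def:knots}
Let $R$ be the boundary of a disk with two bands that has Seifert matrix $\left(\begin{smallmatrix}0&2\\1&0\end{smallmatrix}\right)$, such as the knot $9_{46}$. Let $\eta,\eta'$ be small circles linking the two bands. For a knot $J$, let $R(J)$ be the result of infecting $R$ by $J$ along both $\eta$ and $\eta'$, that is, of tying $J$ into each band without changing its framing.
\end{definition}

The knot $R(J)$ has the same Seifert matrix as $R$, so it is algebraically slice of genus one. The Alexander module of $R$ is $\Z[t^{\pm1}]/(t-2)\oplus\Z[t^{\pm1}]/(2t-1)$, and is generated by lifts of $\eta$ and $\eta'$. Setting $t^p=1$ shows that
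\[ H_1(\Sigma_p(R(J)))\cong H_1(\Sigma_p(R))\cong(\Z/(2^p-1))^2,\]
and that $H_1(\Sigma_p(R))$ is generated by the $2p$ lifts $\eta_1,\dots,\eta_{2p}$ of $\eta$ and $\eta'$.

\begin{lemma}\label{lem:large}
Let $p$ be a prime, let $q$ be a prime dividing $2^p-1$, and let $B>0$. There is a knot $J$ such that $\rho(\Sigma_p(R(J)),\chi)\geq B$ for every character $\chi$ of order $q$.
\end{lemma}

\begin{proof}
Write $Y_0=\Sigma_p(R)$ and $Y=\Sigma_p(R(J))$. We claim that
\begin{equation}\label{eq:satellite}
\rho(Y,\chi)=\rho(Y_0,\chi)+\sum_{j=1}^{2p}\rho(M_J,\chi_j),
\end{equation}
where $\chi_j$ sends a meridian of $J$ to $\chi(\eta_j)$. This is a version of Litherland's satellite formula~\cite{Litherland}, and we include the short proof.

The manifold $Y$ is obtained from $Y_0$ by replacing a neighborhood of each $\eta_j$ with the exterior of $J$. Start with $Y_0\times[0,1]$ and $2p$ copies of $M_J\times[0,1]$. At level $1$, glue the neighborhood of $\eta_j$ to the surgery solid torus $U_j$ of the $j$th copy. This gives a cobordism $V$ from $Y_0\sqcup\bigsqcup_j M_J$ to $Y$, over which $\chi$ extends. With either twisted or untwisted complex coefficients, the map $H_1(U_j)\to H_1(M_J)$ is injective: it is an isomorphism if the coefficients are trivial on $U_j$, and its domain is zero otherwise. By Mayer--Vietoris, all of $H_2(V)$ comes from $\partial V$. Both signatures of $V$ therefore vanish, which proves~\eqref{eq:satellite}.

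The prime $q$ is odd. The signature of the torus knot $T_{2,q}$ is nonzero, and has the same sign, at all nontrivial $q$th roots of unity. So if $J$ is the connected sum of $k$ copies of $T_{2,q}$ with the appropriate handedness, then $\rho(M_J,\chi_j)\geq 2k$ whenever $\chi(\eta_j)\neq1$. This occurs for at least one $j$, because the $\eta_j$ generate $H_1(Y_0)$, and the remaining terms of the sum vanish. The finitely many numbers $\rho(Y_0,\chi)$ do not depend on $k$, so it suffices to take $k$ large.
\end{proof}

\subsection{A lower bound on the second Betti number}

Suppose that $W$ is a compact connected 4-manifold whose boundary consists of $m\geq 1$ rational homology spheres. Duality and the exact sequence of the pair give $b_3(W)=b_1(W)+m-1$, and so
\begin{equation}\label{eq:euler}
b_2(W)=e(W)+2b_1(W)+m-2.
\end{equation}

\begin{proposition}\label{prop:filling}
For each prime $p$ and each $\varepsilon>0$, there is a knot $K=R(J)$ with the following property. If $m,n\geq1$ and $W$ is a compact connected 4-manifold whose oriented boundary is $m$ disjoint copies of $\Sigma_p(nK)$, then
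\[(1+\varepsilon)(b_2(W)+1)\geq 2mn.\]
\end{proposition}

\begin{proof}
Fix a prime $q$ dividing $2^p-1$, and choose $J$ as in Lemma~\ref{lem:large} with $B=4+8/\varepsilon$. Write $Y=\Sigma_p(K)$ and $b_i=b_i(W)$. Each component of $\partial W$ is $\#^nY$, so $H=H_1(\partial W)$ is a sum of $mn$ copies of $H_1(Y)$, and $\rk_qH=2mn$.

\emph{Step 1: choosing a character on the boundary.} Let $I$ be the image of $H$ in $H_1(W)$, and let $D=\rk_qI$. The characters of $H$ of order dividing $q$ that factor through $I$ form a $D$-dimensional subspace of $((\Z/q)^2)^{mn}$. By row reduction, this subspace contains a vector $\chi$ with at least $D$ nonzero coordinates. Let $w$ be the number of summands $H_1(Y)$ on which $\chi$ is nontrivial, so that $w\geq D/2$. Lemma~\ref{lem:half} gives
\begin{equation}\label{eq:count}
2mn\leq 2D+b_2\leq 4w+b_2,
\end{equation}
while Lemma~\ref{lem:large} and additivity give $\rho(\partial W,\chi)\geq Bw$.

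\emph{Step 2: choosing its extension.} Since $\Q/\Z$ is divisible, $\chi$ extends from $I$ to a character of $H_1(W)$. Its $q$-primary part is an extension of $q$-power order. Apply Lemma~\ref{lem:extension} to this extension and to $G=\pi_1(W)$. For the $x_i$, take the images of generators of the fundamental groups of all the boundary components, together with $b_1$ further elements that span $H_1(W;\Q)$. We obtain a character $\psi$ of $H_1(W)$ that restricts to $\chi$, such that an element of $Z^1(G;\psi)$ is determined by its restrictions to the boundary groups and by $b_1$ further values.

Each boundary group is a free product of copies of $\pi_1(Y)$, and $Z^1$ of a free product is the direct sum of $Z^1$ of the factors. A factor on which $\chi$ is trivial contributes $\Hom(\pi_1(Y),\C)=0$. Each of the other $w$ factors contributes dimension at most two, by Lemma~\ref{lem:nullity}. Writing $h^i=\dim H^i(W;\C_\psi)$, we conclude that
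\[ h^1\leq b_1+2w.\]

\emph{Step 3: comparing signatures.} By duality and the exact sequence of the pair,
\[h^3=\dim H^1(W,\partial W;\C_\psi)\leq \dim H^0(\partial W;\C_\chi)+h^1\leq m+h^1.\]
The Euler characteristic can be computed with twisted coefficients, and $h^4=0$. Using~\eqref{eq:euler}, we find that
\[ h^2\leq e(W)+h^1+h^3\leq e(W)+m+2b_1+4w=b_2+2+4w.\]
Theorem~\ref{thm:rho} now gives
\[ Bw\leq\rho(\partial W,\chi)=\sigma_\psi(W)-\sigma(W)\leq h^2+b_2\leq 2b_2+2+4w.\]
Since $B-4=8/\varepsilon$, this says that $4w\leq\varepsilon(b_2+1)$. Substituting into~\eqref{eq:count} completes the proof.
\end{proof}

\section{Knots of large genus}\label{sec:lower}

\subsection{From surfaces to fillings}

We first show that when $p$ divides $d(X)$, a single finite cover makes every class divisible by $p$.

\begin{lemma}\label{lem:cover}
Suppose that $\pi=\pi_1(X)$ is good in the sense of Serre and that the prime $p$ divides $d(X)$. Then there is a finite connected cover $\widehat X\to X$ such that the induced map $H^2(X;\Z)\to H^2(\widehat X;\Z/p)$ is zero.
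\end{lemma}

\begin{proof}
Let $\alpha\in H^2(X;\Z)$ be Poincar\'e dual to $A$. It takes the value $S\cdot A\equiv0 \pmod p$ on each spherical class $S$. By the Hopf exact sequence
\[ 0\to H^2(\pi;\Z/p)\to H^2(X;\Z/p)\to\Hom(\pi_2(X),\Z/p),\]
the reduction of $\alpha$ comes from $H^2(\pi;\Z/p)$. Since $\pi$ is good, this class is pulled back from a finite quotient of $\pi$, and so vanishes on a subgroup of finite index. Intersect these subgroups as $\alpha$ runs over a finite generating set of $H^2(X;\Z)$, and let $\widehat X$ be the corresponding cover.
\end{proof}

\begin{proposition}\label{prop:branched}
Let $p$ be a prime, and let $\widehat X\to X$ be a connected $m$-fold cover for which $H^2(X;\Z)\to H^2(\widehat X;\Z/p)$ is zero. Set $\beta=\dim H_1(\widehat X;\Z/p)$. If a knot $L$ bounds a surface of genus $g$ in $X^\circ$, then $m$ copies of $\Sigma_p(L)$ bound a compact connected 4-manifold $W$ with
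\[ b_2(W)\leq m\big(2(p-1)g+p\,e(X)\big)+2p(\beta-1).\]
\end{proposition}

\begin{proof}
Let $F\subset X^\circ$ be the surface, which we take to be connected. Let $N$ and $\widehat F$ be the preimages of $X^\circ$ and $F$ in $\widehat X$, and let $E$ be the exterior of $\widehat F$ in $N$. Then $N$ is $\widehat X$ with $m$ balls removed, and $\widehat F$ meets each boundary sphere in a copy of $L$. In particular, $\widehat F$ has at most $m$ components.

The Poincar\'e dual of $F$ lies in $H^2(X^\circ;\Z)\cong H^2(X;\Z)$. By hypothesis its pullback, which is dual to $\widehat F$, vanishes in $H^2(N;\Z/p)$. So the Thom class of $\widehat F$ in $H^2(N,E;\Z/p)$ is the coboundary of a class $\phi\in H^1(E;\Z/p)$, and $\phi$ takes the value $1$ on every oriented meridian. Let $W\to N$ be the associated $p$-fold cyclic cover branched along $\widehat F$. It is connected, its boundary is $m$ copies of $\Sigma_p(L)$, and
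\begin{equation}\label{eq:eW}
e(W)=p\,e(N)-(p-1)e(\widehat F)=m\big(p\,e(X)-2p+1+2(p-1)g\big).
\end{equation}

It remains to bound $b_1(W)$. The exact sequence of $(N,E)$ gives $\dim H_1(E;\Z/p)\leq m+\beta$. Decompose $H^1(W;\C)$ into eigenspaces for the deck transformation. The invariant part is $H^1(N;\C)$, which has dimension at most $\beta$. Each of the other $p-1$ eigenspaces injects into the corresponding eigenspace for the unbranched cover of $E$. This is $H^1(E;\C_\theta)$ for a character $\theta$ of order $p$, and it has dimension at most $m+\beta-1$ by Lemma~\ref{lem:nullity}. Therefore
\[ b_1(W)\leq\beta+(p-1)(m+\beta-1)=p\beta+(p-1)(m-1).\]
Since $p$ is prime, $\Sigma_p(L)$ is a rational homology sphere. Substituting the last inequality and~\eqref{eq:eW} into~\eqref{eq:euler} gives the stated bound.
\end{proof}

\subsection{Proofs of the main results}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
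Let $K$ be given by Proposition~\ref{prop:filling}, and let $\widehat X$ be given by Lemma~\ref{lem:cover}. Apply Proposition~\ref{prop:branched} to $L=nK$ and $g=g_X(nK)$. Comparing the two bounds on $b_2(W)$, we obtain
\[ \frac{2mn}{1+\varepsilon}\leq b_2(W)+1\leq m\big(2(p-1)g+p\,e(X)\big)+2p\beta.\]
Dividing by $2m(p-1)$ gives
\begin{equation}\label{eq:final}
g_X(nK)\geq\frac{n}{(1+\varepsilon)(p-1)}-\frac{p}{2(p-1)}\left(e(X)+\frac{2\beta}{m}\right).
\end{equation}
The last term depends only on $p$ and on the cover $\widehat X\to X$, which was chosen independently of $n$ and $\varepsilon$.
\end{proof}

\begin{remark}
Goodness was used only to produce $\widehat X$. Inequality~\eqref{eq:final} holds, whatever the fundamental group, for every cover that satisfies the hypothesis of Proposition~\ref{prop:branched}.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
As noted in Remark~\ref{rem:good}, the group $\pi_1(X)$ is good in both senses. If there are classes $S$ and $A$ as in the statement, then $g_X$ is bounded by Proposition~\ref{prop:upper}. If there are not, then $d(X)\neq1$. Some prime therefore divides $d(X)$, and $g_X$ is unbounded by Theorem~\ref{thm:lower}.
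\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:aspherical}]
Here $d(X)=0$, so Theorem~\ref{thm:lower} applies with $p=2$, and $g_X(nK)\to\infty$. This sequence starts from $0$ at $n=0$ and rises by at most one at each step, since $K$ has genus one. It therefore takes every nonnegative integer value. Surface groups are good in the sense of Serre, as are extensions of one surface group by another~\cite[Section I.2.6]{Serre}, \cite{GJZ}. This covers the case of surface bundles.

Finally, let $X=T^4$ and fix $n\geq1$. Choose $\varepsilon$ with $n/(1+\varepsilon)>n-1$. For each $k\geq1$, multiplication by $2k$ is a covering map $T^4\to T^4$ that is zero on $H^2(T^4;\Z/2)$, with $m=(2k)^4$ and $\beta=4$. Since $e(T^4)=0$, letting $k\to\infty$ in~\eqref{eq:final} gives $g_{T^4}(nK)>n-1$. On the other hand, $g_{T^4}(nK)\leq g_4(nK)\leq g_3(nK)=n$, so $L=nK$ is as required.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:finite}]
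The manifold $X_p$ of Example~\ref{ex:Xp} has the stated fundamental group and intersection form, and $p$ divides $d(X_p)$. Finite groups are good in the sense of Serre, so Theorem~\ref{thm:lower} applies.
\end{proof}

\end{document}
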